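\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tabularx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vect}[1]{\langle #1\rangle}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\lev}{lev}

\title[Amalgams of nilpotent Lie algebras]{Amalgams of nilpotent groups
and Lie algebras by straightening words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of d'Elb\'ee, M\"uller, Ramsey
and Siniora: $c$-nilpotent Lie algebras with a Lazard series admit free
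amalgams over every field, and for $c>2$ the generic such algebra over a
finite field is strictly NSOP$_4$ and strictly $c$-dependent. Both
amalgamation and NSOP$_4$ come from one lemma, which is the Birkhoff--Witt
straightening argument run on a partially ordered alphabet. For
$c$-dependence we count sets of linear equations. The corresponding results
for groups of exponent $p>c$ follow, and we also recover NSOP$_1$ in
class $2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Any two groups can be amalgamated over a common subgroup, and Shirshov
\cite{Shirshov} proved the same for Lie algebras. This fails within a fixed
nilpotency class. In class $2$, for instance, a shared element may be a
commutator on one side and non-central on the other. The remedy is to make
a central series part of the structure. Building on Higman \cite{Higman},
Maier \cite{Maier} amalgamated groups of exponent $p$ and class less than
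$p$ in this way, and Baudisch \cite{Baudisch} studied free amalgams of
graded nilpotent Lie algebras. D'Elb\'ee, M\"uller, Ramsey and Siniora
\cite{DMRS} gave a detailed construction of free amalgams and classified
the resulting generic structures. In the terminology recalled below, they
proved the following.

\begin{theorem}[\cite{DMRS}]\label{thm:main}
Let $c\geq 1$ and let $\F$ be a field.
\begin{enumerate}
\item Any two Lazard Lie algebras of class at most $c$ over $\F$ have a
free amalgam over any common subalgebra.
\item If $\F$ is finite, the finite such algebras have a Fra\"iss\'e limit,
whose theory $T_{c,\F}$ is $\omega$-categorical and eliminates quantifiers.
This theory is NSOP$_4$ and $c$-dependent. It has IP$_{c-1}$ if $c\geq 2$,
it has SOP$_3$ if $c\geq 3$, and it is NSOP$_1$ if $c=2$.
\item For an odd prime $p>c$, the same statements hold for Lazard groups of
exponent $p$ and class at most $c$.
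\end{enumerate}
\end{theorem}

This paper gives a simpler proof. Apart from basic model theory, we quote
Fra\"iss\'e's theorem, the Lazard correspondence for (3), and a standard
criterion for NSOP$_1$ in the case $c=2$. The proof of (1) uses only linear
algebra.

In \cite{DMRS}, the amalgam is built by nested inductions, using Hall bases
and a rank on extensions. The closest work to ours is a recent and much
shorter construction by the same authors \cite{DMRS26}. They assign weights
to suitable bases of the factors, form Shirshov's amalgamated product, and
discard everything of weight greater than $c$. Their argument rests on the
Lyndon--Shirshov basis of a free Lie algebra and on Shirshov's basis
theorem for the amalgamated product. A further induction along Shirshov's
rewriting process shows that brackets respect the weights.

In Section \ref{sec:amalgam} we use the same weights and the same
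truncation, but with associative words. There is then a single rewriting
rule, $xy\to yx+[x,y]$ for $x>y$, and it visibly never lowers the weight.
Its consistency is the classical computation behind the
Poincar\'e--Birkhoff--Witt theorem \cite[Chapter V]{Jacobson}, an instance
of the diamond lemma \cite{Bergman}, and we include it in full. Truncating
an enveloping algebra in this way goes back to Birkhoff \cite{Birkhoff}.
What we exploit is that the computation only ever involves three letters
$x>y>z$. The alphabet may therefore be \emph{partially} ordered, with
different chains spanning different Lie algebras. The case where all
brackets vanish is familiar from rewriting in partially commutative monoids
\cite{Otto,Diekert}.

In Section \ref{sec:neo} the same lemma gives NSOP$_4$. The proof in
\cite{DMRS} goes through a stationary independence relation and a weak
transitivity theorem, which requires another pass through the construction
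of the amalgam. Here we observe that the bases of four algebras glued in a
square can be partially ordered in the required way, so the $4$-cycle is
amalgamated in one step. A similar contrast between squares and triangles
is known for polygons of groups; see \cite{Stallings}. For SOP$_3$ and
IP$_{c-1}$ we keep the ideas of \cite{DMRS}, namely an obstruction from the
Jacobi identity and an iterated bracket, and realize them by matrices.

Finally, $c$-dependence is deduced in \cite{DMRS} from the Composition
Lemma of Chernikov and Hempel \cite{CH}, since generalized by Chernikov and
He \cite{CHe}. Only a linear case of the array-counting problem in
\cite{CH} is needed, and we settle it by a dimension argument in the spirit
of the zero-pattern bounds of \cite{RBG}. Section \ref{sec:two} treats
class $2$. The table compares the ingredients.

\begin{center}
\small
\begin{tabularx}{\textwidth}{|l|X|X|}
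\hline
 & Earlier proofs & This paper\\
\hline
Free amalgams & Rank induction \cite{DMRS}, or Shirshov's basis theorem
\cite{DMRS26} & Lemma \ref{lem:straight} for two chains\\
\hline
NSOP$_4$ & Stationary independence and weak transitivity \cite{DMRS}
 & Lemma \ref{lem:straight} for four chains\\
\hline
$c$-dependence & Composition Lemma \cite{CH,CHe} & Counting linear
equations\\
\hline
\end{tabularx}
\end{center}

\section{Preliminaries}

Throughout, we fix $c\geq1$ and a field $\F$. We write $\vect{A}$ for the
substructure generated by $A$, and $[n]$ for $\{1,\dots,n\}$. Iterated
brackets are left-normed, so that $[x,y,z]=[[x,y],z]$.

\subsection{Fra\"iss\'e theory}

\begin{fact}[{\cite[Sections 6.1 and 6.4]{Hodges}}]\label{fact:fraisse}
Let $\mathcal C$ be a class of finite structures in a finite language, with
arbitrarily large members. Suppose that $\mathcal C$ is closed under
isomorphism and substructures, that it has the joint embedding and
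amalgamation properties, and that the size of an $n$-generated member is
bounded in terms of $n$. Then $\mathcal C$ is the age of a unique countable
homogeneous structure, its \emph{Fra\"iss\'e limit}. The theory of the
limit is $\omega$-categorical and eliminates quantifiers.
\end{fact}

\subsection{Lazard Lie algebras}

\begin{definition}
A \emph{Lazard Lie algebra} (LLA) of class at most $c$ is a Lie algebra $L$
over $\F$ with a \emph{Lazard series}, that is, a chain of subspaces
$L=P_1\supseteq P_2\supseteq\cdots$ such that
$[P_k,P_l]\subseteq P_{k+l}$ for all $k,l$, and $P_k=0$ for $k>c$. The
\emph{level} $\lev(a)$ of $a\neq0$ is the largest $k$ with $a\in P_k$.
\emph{Lazard groups} are defined in the same way, with subgroups and group
commutators.
\end{definition}

The language of LLAs consists of the $\F$-vector space operations, the
bracket, and predicates $P_1,\dots,P_{c+1}$. Thus a \emph{homomorphism} is
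a Lie homomorphism $f$ with $f(P_k)\subseteq P_k$ for all $k$, and it is an
\emph{embedding} if $f^{-1}(P_k)=P_k$ for all $k\leq c+1$. Subalgebras
carry the induced series.

A subset $X$ of an LLA is \emph{adapted} if it is linearly independent and
$P_k\cap\Span(X)=\Span(P_k\cap X)$ for all $k$. Adapted bases are called
Malcev bases in \cite{DMRS,DMRS26}.

\begin{lemma}\label{lem:adapted}
Every adapted subset of an LLA extends to an adapted basis.
\end{lemma}

\begin{proof}
A set of nonzero vectors is adapted exactly when, for each $k\leq c$, its
elements of level $k$ are linearly independent modulo $P_{k+1}$. For each
$k$, extend these elements to a basis of $P_k$ modulo $P_{k+1}$.
\end{proof}

\subsection{Lazard correspondence}

\begin{fact}[{\cite[Chapter 10]{Khukhro}}]\label{fact:lazard}
Let $p>c$ be an odd prime. There are fixed Lie terms which turn every Lie
algebra over $\F_p$ of class at most $c$ into a group of class at most $c$
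satisfying $x^p=1$, and fixed group terms which turn every such group into
such a Lie algebra. The two constructions are mutually inverse. The group
commutator of $a$ and $b$ is a linear combination of Lie monomials, each
involving both $a$ and $b$. Conversely, their Lie bracket is a product of
powers of iterated group commutators, each involving both $a$ and $b$.
\end{fact}

By the last two sentences, the group and the Lie algebra have the same
Lazard series. Hence Lazard groups of exponent $p$ and LLAs over $\F_p$
have the same substructures, homomorphisms, embeddings and definable sets.

\section{Free amalgamation of Lie algebras}\label{sec:amalgam}

\subsection{Systems of Lie algebras}

We consider families of LLAs glued along parts of their bases.

\begin{definition}\label{def:system}
A \emph{system} consists of a vector space $V$ with a basis
$X=\bigcup_{i\in I}X_i$ and an LLA structure on each $L_i=\Span(X_i)$, such
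that $X_i$ is adapted in $L_i$ and any two of the structures assign the
same levels and brackets to the basis elements that they share.

The system is \emph{ordered} if $X$ carries a partial order such that every
$X_i$ is a chain and every chain with at most three elements is contained
in some $X_i$.
\end{definition}

We call the elements of $X$ \emph{letters}. Each letter has a well-defined
level, and $[s,t]\in V$ is well defined whenever $s$ and $t$ lie in a
common $L_i$. Let $V_k$ be the span of the letters of level at least $k$.
Then $P_k(L_i)=L_i\cap V_k$ and $V_{c+1}=0$.

We will embed all the members of an ordered system in a single LLA. The
construction has two stages.

\subsection{Stage I - Straightening}

Fix an ordered system. Let $R\supseteq V$ be the free associative algebra
without unit on $X$, whose basis is the set of nonempty words in $X$. The
\emph{weight} of a word is the sum of the levels of its letters. Let $R_k$
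be the span of the words of weight at least $k$. Then
\[
R_1=R,\qquad R_kR_l\subseteq R_{k+l},\qquad V\cap R_k=V_k.
\]
Let $J$ be the two-sided ideal of $R$ generated by the elements
$st-ts-[s,t]$, where $s$ and $t$ lie in a common $L_i$.

\begin{lemma}\label{lem:straight}
For every $k$, we have $V\cap(R_k+J)=V_k$.
\end{lemma}

\begin{proof}
An \emph{inversion} of a word is a pair of positions at which the left
letter is strictly greater than the right one. A \emph{descent} is an
inversion at adjacent positions. We construct a linear map $\rho:R\to R$
which fixes the words without descents and satisfies
\begin{equation}\tag{$*$}
\rho(u\,xy\,v)=\rho\bigl(u\,(yx+[x,y])\,v\bigr)
\end{equation}
for all letters $x>y$ and all possibly empty words $u,v$. The bracket is
defined because the chain $\{x,y\}$ lies in some $X_i$. If $(*)$ holds for
given $u,v$ and all $x>y$, then also
\begin{equation}\tag{$**$}
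\rho\bigl(u\,(st-ts)\,v\bigr)=\rho(u\,[s,t]\,v)
\qquad\text{for all $i$ and all }s,t\in L_i,
\end{equation}
since both sides are alternating and bilinear in $s,t$, and $X_i$ is a
chain.

We define $\rho(w)$ by induction on the length of the word $w$ and, for a
fixed length, on its number of inversions. The word $uyxv$ has one
inversion fewer than $uxyv$, and $u[x,y]v$ is a combination of shorter
words. So each descent of $w$ proposes a value for $\rho(w)$ through $(*)$.
We must check that any two descents propose the same value.

\textbf{Case 1}: The descents are disjoint, say $w=u\,xy\,u'\,x'y'\,v$. By
induction we may apply $(*)$ to the remaining descent, so both values equal
\[
\rho\bigl(u\,(yx+[x,y])\,u'\,(y'x'+[x',y'])\,v\bigr).
\]

\textbf{Case 2}: The descents overlap, say $w=u\,xyz\,v$ with $x>y>z$. Then
$x>z$, and the three letters lie in a single $L_i$. By induction we may
apply $(*)$ twice more to each value, along $yxz\to yzx\to zyx$ and along
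$xzy\to zxy\to zyx$ respectively. The two values become
\begin{gather*}
\rho\bigl(u\,(zyx+[y,z]x+y[x,z]+[x,y]z)\,v\bigr),\\
\rho\bigl(u\,(zyx+x[y,z]+[x,z]y+z[x,y])\,v\bigr).
\end{gather*}
By $(**)$ for words shorter than $w$, their difference is
\[
\rho\bigl(u\,([[y,z],x]+[y,[x,z]]+[[x,y],z])\,v\bigr),
\]
which is $0$ by the Jacobi identity in $L_i$.

Thus $\rho$ exists. It fixes $V$ pointwise, and it vanishes on $J$ by
$(**)$. Since the bases $X_i$ are adapted, $[x,y]$ is a combination of
letters of level at least $\lev(x)+\lev(y)$. So $(*)$ never lowers the
weight, and the same induction gives $\rho(R_k)\subseteq R_k$. If now
$a\in V\cap(R_k+J)$, then $a=\rho(a)\in V\cap R_k=V_k$. The other inclusion
is clear.
\end{proof}

\subsection{Stage II - Truncation}

The \emph{envelope} of the ordered system is the associative algebra
\[
N=R/(R_{c+1}+J).
\]
Let $P_k(N)$ be the image of $R_k$. Then $P_1(N)=N$, $P_{c+1}(N)=0$ and
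$P_k(N)P_l(N)\subseteq P_{k+l}(N)$. Hence $N$ is an LLA under the bracket
$ab-ba$.

\begin{proposition}\label{prop:envelope}
The natural map $V\to N$ is injective, and its restriction to each $L_i$ is
an embedding of LLAs.
\end{proposition}

\begin{proof}
The map preserves the bracket of $L_i$ by the definition of $J$. For
$k\leq c+1$, the preimage of $P_k(N)$ is $V\cap(R_k+J)$, which is $V_k$ by
Lemma \ref{lem:straight}. In particular the kernel is $V_{c+1}=0$.
\end{proof}

\subsection{Conclusion}

\begin{definition}[Baudisch \cite{Baudisch}]
Let $A$ and $B$ be LLAs with a common subalgebra $C$. A \emph{free amalgam}
of $A$ and $B$ over $C$ is an LLA $S$, with embeddings of $A$ and $B$ that
agree on $C$, such that, identifying $A$ and $B$ with their images:
\begin{enumerate}
\item $S=\vect{AB}$;
\item $A\cap B=C$;
\item any homomorphisms $f:A\to D$ and $g:B\to D$ into an LLA $D$ which
agree on $C$ have a common extension to a homomorphism $S\to D$.
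\end{enumerate}
The extension in (3) is unique by (1).
\end{definition}

\begin{theorem}\label{thm:free}
Any two LLAs $A$ and $B$ have a free amalgam over any common
subalgebra $C$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:adapted}, choose an adapted basis $Z$ of $C$ and extend
it to adapted bases $Z\sqcup Y$ of $A$ and $Z\sqcup Y'$ of $B$. We may take
$Y$ and $Y'$ to be disjoint. Then $A$ and $B$ form a system in the vector
space $V$ with basis $Z\sqcup Y\sqcup Y'$. Order each of $Z,Y,Y'$ linearly,
put $Z$ below the other two, and leave $Y$ incomparable with $Y'$. Every
chain lies in $Z\cup Y$ or in $Z\cup Y'$, so the system is ordered. By
Proposition \ref{prop:envelope}, $A$ and $B$ embed in its envelope $N$, and
$A\cap B=C$ in $N$ because this holds in $V$. Let $S$ be the Lie subalgebra
of $N$ that they generate.

Let $f$, $g$ and $D$ be as in (3). With a linearly ordered adapted basis,
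$D$ is an ordered system on its own, so it embeds in its envelope $N_D$.
The values of $f$ and $g$ on the letters determine a homomorphism of
associative algebras $R\to N_D$. It kills $J$, since $f$ and $g$ preserve
brackets. It sends $R_k$ into $P_k(N_D)$, since $f$ and $g$ preserve the
predicates, and so it kills $R_{c+1}$. It therefore induces an LLA
homomorphism $h:N\to N_D$ extending $f$ and $g$. Finally,
$h(S)\subseteq D$, and hence $h(P_k(S))\subseteq D\cap P_k(N_D)=P_k(D)$.
\end{proof}

An LLA generated by $n$ elements is spanned by the Lie monomials of length
at most $c$ in them, so its dimension is bounded in terms of $n$ and $c$.
Over any field, then, the finitely generated LLAs are closed under
subalgebras and have the amalgamation property. Taking $C=0$ gives joint
embedding. Fact \ref{fact:fraisse} now yields the following.

\begin{corollary}\label{cor:limit}
If $\F$ is finite, the finite LLAs have a Fra\"iss\'e limit. Its theory
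$T_{c,\F}$ is $\omega$-categorical and eliminates quantifiers.
\end{corollary}

\section{Neostability properties}\label{sec:neo}

From now on $\F$ is finite and $\M$ is a monster model of $T_{c,\F}$. By
compactness and quantifier elimination, every small LLA embeds in $\M$, and
the embedding can be chosen to extend a given embedding of a subalgebra.

\subsection{SOP$_3$}

\begin{definition}[Shelah \cite{Shelah}]
Let $n\geq3$. A theory has \emph{SOP$_n$} if there are a formula
$\varphi(x,x')$ and tuples $(a_i)_{i<\omega}$ such that $\varphi(a_i,a_j)$
holds for all $i<j$, while $\{\varphi(x_i,x_{i+1}):i\in\Z/n\Z\}$ is
inconsistent. Otherwise it is \emph{NSOP$_n$}.
\end{definition}

By Ramsey's theorem and compactness, this agrees with the formulation by
types and indiscernible sequences in \cite{DMRS}.

Our examples will be triangular matrices. Let $U$ be a vector space with a
basis whose elements are assigned degrees in $\{0,\dots,c\}$, and let $U_l$
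be the span of those of degree at least $l$. For $k\geq 1$, let $P_k$
consist of the endomorphisms sending each $U_l$ into $U_{l+k}$. Under the
commutator, $\mathfrak n(U)=P_1$ is an LLA. When we specify an
endomorphism, the basis vectors not mentioned are sent to $0$.

\begin{theorem}\label{thm:sop3}
If $c\geq3$, then $T_{c,\F}$ has SOP$_3$.
\end{theorem}

\begin{proof}
For $x=(u,v,w,z)$ and $x'=(u',v',w',z')$, let $\varphi(x,x')$ be
\[
[u,v']=z'\ \wedge\ [v,w']=0\ \wedge\ [w,u']=0\ \wedge\ [z,w']\neq0.
\]
Suppose that $\varphi(x_0,x_1)$, $\varphi(x_1,x_2)$ and $\varphi(x_2,x_0)$
hold. Then $w_2$ commutes with $u_0$ and with $v_1$, but not with
$z_1=[u_0,v_1]$. This contradicts the Jacobi identity.

Now let $U$ have basis $e$, $(f_j)_{j<\omega}$, $(g_j)_{j<\omega}$, $h$, in
degrees $0,1,2,3$ respectively. Define $a_i=(u_i,v_i,w_i,z_i)$ in
$\mathfrak n(U)$ by
\[
u_i:f_j\mapsto g_j\ \ (j>i),\qquad v_i:e\mapsto f_i,\qquad
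w_i:g_j\mapsto h\ \ (j<i),\qquad z_i:e\mapsto g_i.
\]
For $i<j$ we have $[u_i,v_j]=u_iv_j=z_j$, $[v_i,w_j]=0$,
$[w_i,u_j]=w_iu_j=0$ and $[z_i,w_j](e)=-h$. So $\varphi(a_i,a_j)$ holds,
and we conclude by embedding $\mathfrak n(U)$ in $\M$.
\end{proof}

\subsection{NSOP$_4$}

We first record when two adapted bases can be combined. For subalgebras
$E\subseteq A\cap A'$ of $\M$, write $A\perp_E A'$ if for all $k\leq c+1$,
$a\in A$ and $a'\in A'$,
\[
a+a'\in P_k\quad\Longrightarrow\quad e+a'\in P_k\text{ for some }e\in E.
\]

\begin{lemma}\label{lem:union}
Suppose $A\perp_E A'$. Let $Z\sqcup Y$ and $Z\sqcup Y'$ be adapted bases of
$A$ and $A'$ which extend a basis $Z$ of $E$. Then $\vect{AA'}$ has an
adapted basis of the form $Z\sqcup Y\sqcup Y'\sqcup W$.
\end{lemma}

\begin{proof}
Suppose $a+a'\in P_k$ with $a\in A$ and $a'\in\Span(Y')$. Then
$e+a'\in P_k$ for some $e\in\Span(Z)$. As $Z\sqcup Y'$ is adapted,
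$a'\in\Span(P_k\cap Y')$. Hence $a\in P_k$, and so
$a\in\Span(P_k\cap(Z\cup Y))$. The case $k=c+1$ shows that
$A\cap\Span(Y')=0$. Thus the three sets are disjoint and their union is
adapted. Apply Lemma \ref{lem:adapted}.
\end{proof}

\begin{theorem}\label{thm:nsop4}
The theory $T_{c,\F}$ is NSOP$_4$.
\end{theorem}

\begin{proof}
Let $(a_q)_{q\in\mathbb Q}$ be an indiscernible sequence of finite tuples.
By Ramsey's theorem and compactness, it suffices to find $b_i$, for
$i\in\Z/4\Z$, with $b_ib_{i+1}\equiv a_0a_1$ for all $i$. Put
\[
E=\vect{a_q:q<0},\qquad A=\vect{Ea_0},\qquad A'=\vect{Ea_1},\qquad
B=\vect{AA'}.
\]
By indiscernibility, there is an isomorphism $\sigma:A\to A'$ over $E$ with
$\sigma(a_0)=a_1$. Moreover $A\perp_E A'$. Indeed, suppose that
$s(d,a_0)+t(d,a_1)\in P_k$, where $s,t$ are terms and $d$ lists finitely
many $a_q$ with $q<0$. If $r<0$ exceeds all of their indices, then
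$s(d,a_r)+t(d,a_1)\in P_k$, and $s(d,a_r)\in E$.

Choose adapted bases $Z$ of $E$ and $Z\sqcup Y$ of $A$. By Lemma
\ref{lem:union}, $B$ has an adapted basis
$Z\sqcup Y\sqcup\sigma(Y)\sqcup W$. For $i\in\Z/4\Z$, take new disjoint
copies $Y_i=\{y_i:y\in Y\}$ and $W_i=\{w_i:w\in W\}$, and set
\[
X_i=Z\sqcup Y_i\sqcup Y_{i+1}\sqcup W_i.
\]
In the vector space with basis $\bigcup_i X_i$, make $L_i=\Span(X_i)$ into
an LLA by transporting the structure of $B$ along the linear isomorphism
\[
\pi_i:B\to L_i,\qquad z\mapsto z,\quad y\mapsto y_i,\quad
\sigma(y)\mapsto y_{i+1},\quad w\mapsto w_i.
\]
We have $X_i\cap X_{i+2}=Z$ and $X_i\cap X_{i+1}=Z\cup Y_{i+1}$. The
structures agree on these overlaps, because each $\pi_i$ fixes $Z$ and
$\pi_i\circ\sigma=\pi_{i+1}|_A$. So we have a system.

To order it, order each of the nine blocks $Z,Y_i,W_i$ linearly, and put
$Z$ below all the others. Put one of the remaining blocks below another
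when there is a directed path from the first to the second in this diagram:
\[
\begin{array}{ccccc}
Y_0&\longrightarrow&W_0&\longrightarrow&Y_1\\
\downarrow&&&&\uparrow\\
W_3&&&&W_1\\
\downarrow&&&&\uparrow\\
Y_3&\longleftarrow&W_2&\longleftarrow&Y_2
\end{array}
\]
The maximal chains are exactly $X_0,X_1,X_2,X_3$, so the system is ordered.
By Proposition \ref{prop:envelope}, all four $L_i$ are subalgebras of its
envelope, which we embed in $\M$. Let $b_i=\pi_i(a_0)$. Then
$b_{i+1}=\pi_i(\sigma(a_0))=\pi_i(a_1)$, so $b_ib_{i+1}\equiv a_0a_1$ by
quantifier elimination.
\end{proof}

\begin{remark}
A triangle cannot be ordered in this way. Letters from $Y_0$, $Y_1$ and
$Y_2$ would be pairwise comparable, and so would form a chain lying in no
$X_i$. The Jacobi identity for such a triple is the obstruction used in
Theorem \ref{thm:sop3}.
\end{remark}

\subsection{$c$-dependence}

\begin{definition}
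A formula $\varphi(x;y_1,\dots,y_k)$ has \emph{IP$_k$} if there are tuples
$a_{j,i}$, for $j\in[k]$ and $i<\omega$, such that every subset of
$\omega^k$ has the form
\[
\{m\in\omega^k:\ \vDash\varphi(b;a_{1,m_1},\dots,a_{k,m_k})\}
\]
for some $b$. A theory has IP$_k$ if some formula does, and is
\emph{$k$-dependent} otherwise.
\end{definition}

\begin{lemma}\label{lem:count}
Let $Q$ be an $\F$-vector space. Fix $r$ equations $\ell_m(\xi)=q_m$, where
$\ell_m$ is a linear form over $\F$ in $d$ unknowns and $q_m\in Q$. As
$\xi$ ranges over $Q^d$, the set $S(\xi)=\{m:\ell_m(\xi)=q_m\}$ takes at
most $(r+1)^d$ values.
\end{lemma}

\begin{proof}
Given $\xi$, choose $S_0\subseteq S(\xi)$ of size at most $d$ whose forms
span all the $\ell_m$ with $m\in S(\xi)$. Each of these $\ell_m$ is
constant on the solution set of the equations in $S_0$, and that set
contains $\xi$. So $m\in S(\xi)$ if and only if every solution of the
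equations in $S_0$ satisfies equation $m$. Thus $S_0$ determines $S(\xi)$,
and there are at most $(r+1)^d$ choices for $S_0$.
\end{proof}

\begin{theorem}\label{thm:dep}
The theory $T_{c,\F}$ is $c$-dependent. If $c\geq2$, it has IP$_{c-1}$.
\end{theorem}

\begin{proof}
Fix $\varphi(x;y_1,\dots,y_c)$ and tuples $a_{j,i}$ for $j\in[c]$ and
$i\in[n]$. For $m\in[n]^c$, write $a_m=(a_{1,m_1},\dots,a_{c,m_c})$. Call
$\{m\in[n]^c:\ \vDash\varphi(b;a_m)\}$ the \emph{trace} of $b$. We show
that there are fewer than $2^{n^c}$ traces when $n$ is large.

Suppose first that $\varphi$ is atomic. We may write it as $P_k(t)$ for a
term $t$, equations being the case $k=c+1$. The term $t$ is a linear
combination of Lie monomials of length at most $c$. If such a monomial
involves a variable from $x$, then it misses one of the $c$ tuples $y_j$
entirely. Hence
\[
t=t_0+t_1+\dots+t_c,
\]
where $t_0$ does not involve $x$, and $t_j$ does not involve $y_j$ for
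$j\in[c]$. Let $m^j\in[n]^{c-1}$ be $m$ with its $j$th entry deleted. For a
given $b$, the image of $t_j(b;a_m)$ in $Q=\M/P_k$ depends only on $j$ and
$m^j$; call it $\xi_{j,m^j}$. Then $\varphi(b;a_m)$ says that
\[
\xi_{1,m^1}+\dots+\xi_{c,m^c}=-t_0(a_m)\quad\text{in }Q.
\]
These are $n^c$ equations in $cn^{c-1}$ unknowns, whose coefficients and
right-hand sides do not depend on $b$. By Lemma \ref{lem:count}, there are
at most $(n^c+1)^{cn^{c-1}}$ traces.

In general, quantifier elimination makes $\varphi$ a Boolean combination of
some number $s$ of atomic formulas. Their traces determine the trace for
$\varphi$, so the number of traces is at most
\[
(n^c+1)^{scn^{c-1}}=2^{O(n^{c-1}\log n)}.
\]
This is less than $2^{n^c}$ for large $n$, which proves $c$-dependence.

For IP$_{c-1}$, let $U$ have a basis vector $e_\eta$ of degree $|\eta|$ for
each sequence $\eta\in\omega^{\leq c-1}$, and a further basis vector $h$ of
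degree $c$. For $i<\omega$ and $S\subseteq\omega^{c-1}$, define elements of
$\mathfrak n(U)$ by
\[
\alpha_i:e_\eta\mapsto e_{i^\frown\eta}\ \ (|\eta|<c-1),\qquad
\beta_S:e_\eta\mapsto h\ \ (\eta\in S).
\]
Since $\alpha_i\beta_S=0$, for every $m\in\omega^{c-1}$ we have
\[
[\beta_S,\alpha_{m_1},\dots,\alpha_{m_{c-1}}]
=\beta_S\,\alpha_{m_1}\cdots\alpha_{m_{c-1}}.
\]
This map sends $e_\emptyset$ to $\beta_S(e_m)$ and kills the other basis
vectors, so it is nonzero exactly when $m\in S$. Embedding $\mathfrak n(U)$
in $\M$ shows that $[x,y_1,\dots,y_{c-1}]\neq0$ has IP$_{c-1}$.
\end{proof}

\section{Class 2 and nilpotent groups}\label{sec:two}

\subsection{NSOP$_1$}

When $c=2$, every system can be amalgamated, whether or not it is ordered.
Indeed, set $[x,y]=0$ for letters which lie in no common $X_i$, and extend
bilinearly. Then $[V,V]\subseteq V_2$ and $[V,V_2]=0$, so the Jacobi
identity is automatic. With the series $(V_k)$, the space $V$ is itself an
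LLA containing every $L_i$. Following \cite{DMRS}, we deduce NSOP$_1$ from
the criterion of Chernikov and Ramsey.

\begin{fact}[{\cite[Proposition 5.3]{CR}}]\label{fact:CR}
A complete theory is NSOP$_1$ if its monster model carries an
automorphism-invariant relation $a\perp_M b$, for small tuples $a,b$ and
small models $M$, with the following properties.
\begin{enumerate}
\item It is symmetric, it passes to subtuples, and $a\perp_M M$ always
holds.
\item If $a\not\perp_M b$, then some formula in $\mathrm{tp}(a/Mb)$ is
satisfied only by tuples $a'$ with $a'\not\perp_M b$.
\item If $b_0\perp_M b_1$, $a_0\perp_M b_0$, $a_1\perp_M b_1$ and
$a_0\equiv_M a_1$, then there is $a$ with $a\equiv_{Mb_i}a_i$ for $i=0,1$.
\end{enumerate}
\end{fact}

\begin{theorem}\label{thm:nsop1}
The theory $T_{2,\F}$ is NSOP$_1$.
\end{theorem}

\begin{proof}
Let $a\perp_M b$ mean $\vect{Ma}\perp_M\vect{Mb}$. This says that, for each
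$k$, the images of $\vect{Ma}$ and $\vect{Mb}$ in $\M/P_k$ intersect in the
image of $M$. Invariance and (1) follow. If $a\not\perp_M b$, then for some
$k$ there are terms $s,t$ over $M$ with $s(a)+t(b)\in P_k$ and
$t(b)\notin M+P_k$. The formula $P_k(s(x)+t(b))$ gives (2).

For (3), take an adapted basis $Z$ of $M$. Extend it to adapted bases
$Z\sqcup Y_i$ of $\vect{Mb_i}$ and $Z\sqcup Y_i'$ of $\vect{Ma_i}$, in such
a way that the isomorphism over $M$ sending $a_0$ to $a_1$ carries $Y_0'$
to $Y_1'$. By Lemma \ref{lem:union}, the algebras $\vect{Mb_0b_1}$ and
$\vect{Ma_ib_i}$ have adapted bases
\[
Z\sqcup Y_0\sqcup Y_1\sqcup W\qquad\text{and}\qquad
Z\sqcup Y_i'\sqcup Y_i\sqcup W_i\quad(i=0,1).
\]
Replace $Y_0'$ and $Y_1'$ by a single new copy, identifying them along that
isomorphism, and replace $W_0$ and $W_1$ by new disjoint copies. The three
algebras now form a system. Make its space $V$ into an LLA as above, and
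embed $V$ in $\M$ over $\vect{Mb_0b_1}$. By quantifier elimination, the
common image $a$ of $a_0$ and $a_1$ is as required.
\end{proof}

\subsection{Transfer to groups}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Theorem \ref{thm:free}. Part (2) consists of Corollary
\ref{cor:limit} and Theorems \ref{thm:sop3}, \ref{thm:nsop4}, \ref{thm:dep}
and \ref{thm:nsop1}. For (3), take $\F=\F_p$. By Fact \ref{fact:lazard} and
the paragraph after it, the Lazard correspondence carries free amalgams to
free amalgams. It also carries the Fra\"iss\'e limit of the finite LLAs to
that of the finite Lazard groups of exponent $p$. The operations of each
limit are terms in those of the other, so all the properties in (2)
transfer.
\end{proof}

\begin{remark}
The formulas witnessing SOP$_3$ and IP$_{c-1}$ do not mention the
predicates $P_k$, while NSOP$_1$, NSOP$_4$ and $c$-dependence pass to
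reducts. The same classification therefore holds for the limits in the pure
languages of Lie algebras and of groups.
\end{remark}

\end{document}
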